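\documentclass[a4paper]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\udim}{\underline{dim}}
\newcommand{\NQV}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
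\newcommand{\zb}{\zeta^{\bullet}}
\newcommand{\fin}{\mathrm{fin}}

\title[The substitution formula via alternating filtrations]{The substitution formula for affine ADE Nakajima quiver varieties via alternating filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20; Secondary 16G20, 14J17}
\keywords{quiver variety, preprojective algebra, Euler characteristic, root of unity}

\begin{document}

\begin{abstract}
We give a short proof, independent of the Dynkin type, of the formula of Bertsch, Gyenge and Szendr\H{o}i which obtains Euler characteristics of singular affine ADE quiver varieties from those of smooth ones by substituting roots of unity. Their proof rests on a theorem of Nakajima about quantum dimensions, which was verified type by type, using characters found by computer in type E. We prove that theorem, in geometric form, by cutting an identity in a unipotent group into two halves and evaluating each half on an injective module over a preprojective algebra. No quantum groups, character formulas or machine computations are needed.
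\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Nakajima quiver variety depends on a stability parameter. It is smooth when the parameter is generic, and tends to become singular when the parameter reaches a wall. In affine ADE type, the smooth examples include the equivariant Hilbert schemes of points of the plane for a finite subgroup $\Gamma<\SL(2,\C)$. The singular ones include, with their reduced structures, the Hilbert schemes of points of $\C^2/\Gamma$ and the orbifold Quot schemes of \cite{CGGS,Craw}.

Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS1,GNS2} discovered that the Euler characteristics of the Hilbert schemes of $\C^2/\Gamma$ can be read off from the equivariant ones by inserting roots of unity into a generating series. They proved this in types A and D, and Nakajima \cite{NakEuler} proved it in all types. Bertsch, Gyenge and Szendr\H{o}i \cite{BGS} extended the formula to arbitrary framings and to the other faces of the positive chamber. The purpose of this paper is to give a simpler proof of their theorem.

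Let $D$ be an affine ADE diagram, and split its vertex set as $I=I^0\sqcup I^+$ with both parts nonempty. Fix a framing vector $w\in\N^I$. Let $\zeta\in\Q^I$ have positive entries, and let $\zb\in\Q^I$ be positive on $I^+$ and zero on $I^0$. Put
\[
Z_I(w)=\sum_{v\in\N^I}\chi(\NQV_\zeta(v,w))\,e^{-v},\qquad
Z_{I^+}(w)=\sum_{v^+\in\N^{I^+}}\chi(\NQV_{\zb}(v^\oplus,w))\,e^{-v^+},
\]
where $v^\oplus\in\N^I$ is any extension of $v^+$ that is large enough in the sense of Lemma~\ref{lem:finite}. For $i\in I^0$, let $h_i$ be the Coxeter number of the component containing $i$ of the full subgraph $D^0$ on $I^0$. The substitution $s_{I^0}$ sends $e^{\alpha_i}$ to $\exp(2\pi\sqrt{-1}/(h_i+1))$ for $i\in I^0$, and rescales the other variables by roots of unity.

\begin{theorem}[{Theorem~\ref{thm:main}; \cite[Theorem~1.1]{BGS}}]\label{thm:intro1}
With the substitution $s_{I^0}$ and the root of unity $c_{w,I^0}$ of Definition~\ref{def:subst}, the series $s_{I^0}(Z_I(w))$ is well defined, and
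\[
Z_{I^+}(w)=c_{w,I^0}^{-1}\cdot s_{I^0}(Z_I(w)).
\]
\end{theorem}

The proofs in \cite{NakEuler,BGS} sum over the fibres of the variation of GIT map $\NQV_\zeta(v,w)\to\NQV_{\zb}(v,w)$, and so does ours. The difficulty is to show that the fibres contribute a total of $1$ after substitution. For this, \cite{BGS} quotes Nakajima's theorem \cite[Theorem~2]{NakEuler} that standard modules of quantum loop algebras have quantum dimension $1$ at a certain root of unity. That theorem is a case of a conjecture of Kuniba \cite{Kuniba}, treated earlier in type D by Lee \cite{Lee} and in type $E_6$ by Gleitz \cite{Gleitz}. Nakajima's proof goes type by type. In type E it takes its input from the supercomputer calculation \cite{NakE8}, or alternatively from explicit calculations with the fermionic formula.

Lusztig's description of Lagrangian quiver varieties \cite{LusQV,ST} turns the essential case of Nakajima's theorem into the statement below, which we prove directly. We write $\Gr_u(P)$ for the variety of submodules of $P$ with dimension vector $u$, and $|u|$ for the sum of the entries of $u$.

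\begin{theorem}[{Theorem~\ref{thm:key}}]\label{thm:intro2}
Let $P$ be an indecomposable injective module over the preprojective algebra of a connected finite ADE diagram with Coxeter number $h$, and let $z=\exp(-\pi\sqrt{-1}/(h+1))$. Then
\[
\sum_u\chi(\Gr_u(P))\,z^{2|u|}=z^{\dim P}.
\]
\end{theorem}

Here is the argument. Colour the vertices of the diagram alternately even and odd, and let $x_{[k]}$ be the sum of the positive Chevalley generators at the vertices of parity $k$. Since no root has height divisible by $h+1$, the unipotent group satisfies
\[
\exp(x_{[0]})\exp(zx_{[1]})\exp(z^2x_{[2]})\cdots\exp(z^{2h+1}x_{[2h+1]})=1 .
\]
So the product of the first $h+1$ factors is the inverse of the product of the last $h+1$. Evaluated on $P$, both sides of this equation count filtrations with $h+1$ layers of alternating parity. The filtrations that start with one parity correspond to the graded submodules of $P$, and give the left-hand side of Theorem~\ref{thm:intro2}. Exactly one filtration starts with the other parity, and it gives the right-hand side.

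Several ingredients come from earlier work. The action of Chevalley generators on constructible functions is due to Lusztig \cite[\S12]{Lus91} and Nakajima \cite[\S10]{Nak94}. Geiss, Leclerc and Schr\"oer \cite{GLS} related products of one-parameter subgroups, filtrations of modules and quiver Grassmannians. Recently Bi \cite[Theorem~1.2]{Bi} expressed the $q$-character of a Kirillov--Reshetikhin module as a generalised minor of a product of layers; our evaluation of the first half of the product is a module-theoretic counterpart of the fundamental case of that formula. What we add is the comparison of the two halves at a root of unity. We know of no earlier proof of Theorem~\ref{thm:intro2} that is independent of the type.

The fibres of the variation of GIT map will be identified with Grassmannians of submodules by a relative version of Lusztig's construction \cite{LusQV}. This takes the place of the transversal slices and the nonemptiness criterion of \cite{NakBranching}, which are used in \cite{NakEuler,BGS}.

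Section~\ref{sec:prelim} lists the standard facts that we quote; no result of \cite{NakEuler} or \cite{BGS} is among them. Section~\ref{sec:finite} proves Theorem~\ref{thm:intro2}, and Section~\ref{sec:subst} deduces Theorem~\ref{thm:intro1}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Euler characteristics}

All varieties are complex. The integral of a constructible function $\phi\colon X\to\C$ is $\int_X\phi=\sum_{c\in\C}c\,\chi(\phi^{-1}(c))$, where $\chi$ is extended additively to constructible sets. For a morphism $p\colon X\to Y$, the function $y\mapsto\int_{p^{-1}(y)}\phi$ is constructible and has the same integral as $\phi$; we refer to this as Fubini's theorem. In particular, bijective morphisms preserve $\chi$. A variety with an action of an algebraic torus has the same Euler characteristic as its fixed locus.

\subsection{Preprojective algebras}

Given a graph without loops, replace each edge by two opposite arrows $a,\bar a$, and choose signs with $\epsilon(\bar a)=-\epsilon(a)$. Write $s(a)$ and $t(a)$ for the source and target of $a$, and $1_i$ for the trivial path at $i$. The preprojective algebra $\Pi$ is the path algebra modulo the relations $\sum_{s(a)=i}\epsilon(a)\bar aa=0$, one for each vertex $i$. It is graded by path length. For a left module $X$ put $X_i=1_iX$, and let $S_i$ be the one-dimensional module at $i$.

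As just one relation starts at $i$, a projective resolution of $S_i$ begins with
\[
\Pi1_i\longrightarrow\bigoplus_{s(a)=i}\Pi1_{t(a)}\longrightarrow\Pi1_i\longrightarrow S_i\longrightarrow0 .
\]
For a module $X$ of any dimension, applying $\Hom(-,X)$ gives a complex
\[
K_i(X)\colon\quad X_i\xrightarrow{\ (a)\ }\bigoplus_{s(a)=i}X_{t(a)}\xrightarrow{\ (\epsilon(a)\bar a)\ }X_i
\]
in degrees $0,1,2$. The functor $K_i$ is exact, and
\begin{equation}\label{eq:K}
H^0K_i(X)=\Hom(S_i,X),\quad H^1K_i(X)=\Ext^1(S_i,X),\quad (H^2K_i(X))^*=\Hom(X,S_i).
\end{equation}
The last equality holds because $H^2K_i(X)$ is the quotient of $X_i$ by the images of all arrows ending at $i$.

\subsection{Diagrams of finite type}\label{subsec:dynkin}

Let $C$ be the Cartan matrix of $D$. The graph $D^0$ is a disjoint union of finite ADE diagrams, so its Cartan matrix $C^{\fin}$ is positive definite. Let $\Pi^0$ be its preprojective algebra, and put
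\[
c_i=\sum_{j\in I^0}\bigl((C^{\fin})^{-1}\bigr)_{ij}\qquad(i\in I^0).
\]
We use three classical facts about a connected finite ADE diagram with adjacency matrix $A$ and Coxeter number $h$ (which is also its dual Coxeter number).
\begin{enumerate}
\item[(F1)] The positive part $\mathfrak n^+$ of the simple Lie algebra is presented by its Chevalley generators and the Serre relations \cite[Theorem~9.11]{Kac}. The positive roots have height at most $h-1$ \cite[Ch.~VI, \S1.11]{Bourbaki}.
\item[(F2)] The preprojective algebra is finite-dimensional and self-injective \cite[\S4]{BBK}.
\item[(F3)] The matrix whose $(i,j)$ entry is the Hilbert series of the span of the paths from $j$ to $i$ in the preprojective algebra equals $(1+\nu t^h)(1-At+t^2)^{-1}$, for a permutation matrix $\nu$ \cite[\S2.3]{MOV}.
\end{enumerate}
Since $\Pi^0$ is graded and finite-dimensional, its arrows generate a nilpotent ideal. Its simple modules are therefore the $S_i$ with $i\in I^0$. Let $P(i)$ be the injective hull of $S_i$ over $\Pi^0$.

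\begin{lemma}\label{lem:P}
Let $P=P(i)$ and $h=h_i$. Then $\dim P=2c_i$, and there is a grading $P=P^0\oplus\dots\oplus P^{h-2}$, in which the arrows have degree $1$, such that:
\begin{enumerate}
\item $P^0$ is one-dimensional and generates $P$;
\item $\dim P^d=\dim P^{h-2-d}$ for all $d$;
\item an element killed by all paths of length $m$ lies in $P^{\geq h-1-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $D^0$ is connected. By (F3), the Hilbert polynomials $p_j(t)$ of the modules $\Pi^01_j$ form the row vector $(1+t^h)(1,\dots,1)(1-At+t^2)^{-1}$. Hence $p_j(1)=2c_j$ and $t^{h-2}p_j(t^{-1})=p_j(t)$. Now $P=(1_i\Pi^0)^*$, and reversing paths gives $\dim P=\dim\Pi^01_i=2c_i$. By (F2) we have $P\cong\Pi^01_j$ for some $j$, and the grading by path length satisfies (1) and (2).

The socle of $P$ is simple, so it equals $P^{h-2}$, and it lies in every nonzero submodule. A nonzero element of $P^d$ therefore survives some path of length $h-2-d$. If it is killed by all paths of length $m$, then $h-2-d<m$. Applying this to homogeneous components proves (3).
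\end{proof}

\subsection{Nakajima quiver varieties}\label{subsec:nqv}

We encode the framing as in \cite[\S1]{CB}. Add to $D$ a vertex $\infty$, joined to each $i\in I$ by $w_i$ edges. From now on $\Pi$ is the preprojective algebra of this larger graph. The $\Pi$-modules supported on $I^0$ are exactly the $\Pi^0$-modules. Write $\udim M=(\dim M_i)_{i\in I}$. A \emph{framed module} of dimension $v$ is a $\Pi$-module $M$ with $\dim M_\infty=1$ and $\udim M=v$.

For $\eta\in\{\zeta,\zb\}$ set $\theta(N)=\eta\cdot\udim N-(\eta\cdot v)\dim N_\infty$. A nonzero module $M$ with $\theta(M)=0$ is $\eta$-semistable if $\theta(N)\leq0$ for all nonzero proper submodules $N$, and $\eta$-stable if all these inequalities are strict. The quiver variety $\NQV_\eta(v,w)$ is the GIT moduli space of $\eta$-semistable framed modules of dimension $v$. Its points are the isomorphism classes of such modules that are direct sums of stable ones, and a semistable module is represented by the sum of its stable Jordan--H\"older factors \cite{King}. The stable modules form an open subset $\NQV^s_\eta(v,w)$. For a framed module $M$ the definition unwinds as follows.
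\begin{enumerate}
\item[(S1)] $M$ is $\zeta$-semistable, or equivalently $\zeta$-stable, if and only if $N_\infty\neq0$ for every nonzero submodule $N$.
\item[(S2)] $M$ is $\zb$-stable if and only if it is $\zeta$-stable and has no nonzero quotient supported on $I^0$.
\end{enumerate}
A $\zeta$-stable framed module is $\zb$-semistable, which gives the morphism
\[
\pi\colon\NQV_\zeta(v,w)\longrightarrow\NQV_{\zb}(v,w).
\]
If $\NQV_\zeta(v,w)$ is nonempty, its dimension is $v\cdot(2w-Cv)$ \cite[\S3]{Nak98}.

A $\zb$-stable module that vanishes at $\infty$ is supported on $I^0$. Then $\theta$ vanishes on all its submodules, so it is simple, and thus one of the $S_i$. Regard $\N^{I^0}$ as a subset of $\N^I$, and put $S^u=\bigoplus_iS_i^{\oplus u_i}$ for $u\in\N^{I^0}$. It follows that $M'\mapsto M'\oplus S^u$ defines a bijective morphism
\begin{equation}\label{eq:strata}
\bigsqcup_{\substack{v'+u=v\\ v'\in\N^I,\ u\in\N^{I^0}}}\NQV^s_{\zb}(v',w)\longrightarrow\NQV_{\zb}(v,w).
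\end{equation}

\section{Finite type: filtrations and roots of unity}\label{sec:finite}

In this section we fix $i\in I^0$ and work on the component of $D^0$ containing it. Put
\[
h=h_i,\qquad P=P(i),\qquad z=\exp\Bigl(-\frac{\pi\sqrt{-1}}{h+1}\Bigr).
\]
We grade $P$ as in Lemma~\ref{lem:P}, with $P^d=0$ unless $0\leq d\leq h-2$. The diagram is a tree. Call a vertex even or odd according to its distance from the vertex that supports $P^0$, and say that a space graded by the vertices has \emph{parity $k$} if it is supported on vertices of the same parity as the integer $k$. Thus $P^d$ has parity $d$, and all arrows act by zero on a module of parity $k$.

\subsection{An identity in a unipotent group}

Let $\mathcal F$ be the space of constructible functions on $\Gr(P)=\bigsqcup_u\Gr_u(P)$. For each vertex $j$ define an operator on $\mathcal F$ by
\[
(x_j\phi)(N)=\int_{\{N'\subseteq N\,:\,N/N'\cong S_j\}}\phi(N').
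\]
Grade $\mathcal F$ by $\dim N$. Each $x_j$ has degree $1$, so these operators generate a graded algebra $\mathcal A$ that vanishes in degrees above $\dim P$. All exponentials and logarithms below are therefore finite sums. By Fubini's theorem,
\begin{equation}\label{eq:monomial}
(x_{j_1}\cdots x_{j_m}\phi)(N)=\int_{N'\subseteq N}\chi\bigl(\Fl_{j_1,\dots,j_m}(N/N')\bigr)\,\phi(N'),
\end{equation}
where $\Fl_{j_1,\dots,j_m}(Y)$ is the variety of composition series of $Y$ whose factors, from the top down, are $S_{j_1},\dots,S_{j_m}$. The next lemma is due to Lusztig \cite[\S12]{Lus91}, and we include its proof.

\begin{lemma}\label{lem:serre}
The operators $x_j$ satisfy the Serre relations.
\end{lemma}

\begin{proof}
We use \eqref{eq:monomial}. If $j\neq l$ are not adjacent, the only module with composition factors $S_j,S_l$ is $S_j\oplus S_l$, so $x_jx_l=x_lx_j$.

Let $j,l$ be adjacent, and let $Y$ have composition factors $S_j,S_j,S_l$. It is given by maps $a\colon Y_l\to Y_j$ and $b\colon Y_j\to Y_l$ with $ab=0$. Since $Y_l$ is a line, $a=0$ or $b=0$. A composition series of a given type is determined by a line $\ell\subset Y_j$. For the types $(j,j,l)$, $(j,l,j)$ and $(l,j,j)$, the conditions are respectively
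\[
a=0,\qquad \im a\subseteq\ell\subseteq\Ker b,\qquad b=0 .
\]
The three Euler characteristics are thus $(2,2,2)$, $(2,1,0)$ or $(0,1,2)$. Each triple is an arithmetic progression, so $x_j^2x_l-2x_jx_lx_j+x_lx_j^2=0$.
\end{proof}

For $k\in\Z$, let $x_{[k]}$ be the sum of the $x_j$ over the vertices of parity $k$. Products are ordered with the index increasing from left to right.

\begin{proposition}\label{prop:identity}
In $\mathcal A$ we have
\[
\prod_{k=0}^{h}\exp\bigl(z^kx_{[k]}\bigr)=\prod_{k=0}^{h}\exp\bigl(z^{h-k}x_{[k+1]}\bigr).
\]
\end{proposition}

\begin{proof}
Put $E_k=\exp(z^kx_{[k]})$ and $U=E_0E_1\cdots E_{2h+1}$. Let $\sigma$ be the automorphism of $\mathcal A$ that acts by $z^{2d}$ in degree $d$. Since $\sigma(E_k)=E_{k+2}$ and $E_{k+2h+2}=E_k$, we have $\sigma(U)=(E_0E_1)^{-1}U(E_0E_1)$, and so
\[
\sigma(\log U)=(E_0E_1)^{-1}(\log U)(E_0E_1).
\]
By the Baker--Campbell--Hausdorff formula, $\log U$ belongs to the Lie algebra generated by the $x_j$. By Lemma~\ref{lem:serre} and (F1), this is a graded quotient of $\mathfrak n^+$ and lives in degrees $1,\dots,h-1$. Suppose that $\log U\neq0$, and let $d$ be the degree of its lowest term. Conjugation by $E_0E_1$ does not change that term, so $z^{2d}=1$. This is impossible, as $z^2$ has order $h+1$.

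Hence $U=1$, that is, $E_0\cdots E_h=E_{2h+1}^{-1}\cdots E_{h+1}^{-1}$. Finally, $E_{2h+1-k}^{-1}=\exp(z^{h-k}x_{[k+1]})$ because $z^{h+1}=-1$.
\end{proof}

\subsection{Alternating filtrations}

\begin{definition}
For $\varepsilon\in\{0,1\}$, let $\Alt_\varepsilon$ be the variety of chains of submodules
\[
P=N_0\supseteq N_1\supseteq\dots\supseteq N_{h+1}=0
\]
such that $N_k/N_{k+1}$, which may be zero, has parity $k+\varepsilon$ for $0\leq k\leq h$.
\end{definition}

Let $\phi_0\in\mathcal F$ be the characteristic function of the zero submodule, and put $\langle g\rangle=(g\phi_0)(P)$ for $g\in\mathcal A$.

\begin{lemma}\label{lem:eval}
For $t_0,\dots,t_h\in\C^\times$,
\[
\Bigl\langle\,\prod_{k=0}^h\exp\bigl(t_kx_{[k+\varepsilon]}\bigr)\Bigr\rangle=\int_{\Alt_\varepsilon}\ \prod_{k=0}^ht_k^{\dim(N_k/N_{k+1})}.
\]
\end{lemma}

\begin{proof}
Consider a module of parity $k$ with dimension vector $(m_j)$ and total dimension $m$. Its composition series have $m!/\prod_jm_j!$ possible types. Those of each type form a product of full flag varieties, with Euler characteristic $\prod_jm_j!$. The total is $m!$, so \eqref{eq:monomial} gives
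\[
\bigl(\exp(tx_{[k]})\phi\bigr)(N)=\int_{\{N'\subseteq N\,:\,N/N'\text{ has parity }k\}}t^{\dim(N/N')}\phi(N').
\]
Apply this $h+1$ times and use Fubini's theorem.
\end{proof}

An alternating filtration has only two more layers than the grading of $P$, and this leaves it little freedom.

\begin{lemma}\label{lem:alt}
The variety of graded submodules $L=\bigoplus_dL^d$ of $P$ maps bijectively onto $\Alt_0$ under the morphism given by
\[
N_k=L^{k-2}\oplus L^{k-1}\oplus P^{\geq k}.
\]
The variety $\Alt_1$ consists of the single point $N_k=P^{\geq k-1}$.
\end{lemma}

\begin{proof}
The two formulas define chains of submodules from $P$ to $0$, with layers $L^{k-2}\oplus P^k/L^k$ and $P^{k-1}$ respectively. These have the required parities, and the first chain determines $L$.

Conversely, take a point of $\Alt_\varepsilon$. Arrows act by zero on its layers, so they map $N_k$ into $N_{k+1}$. Thus paths of length $k$ map $P$ into $N_k$, and paths of length $h+1-k$ kill $N_k$. By parts (1) and (3) of Lemma~\ref{lem:P},
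\[
P^{\geq k}\subseteq N_k\subseteq P^{\geq k-2}.
\]
As $P^{k-2}$ and $P^{k-1}$ are supported on disjoint sets of vertices, we get
\[
N_k=A^{k-2}\oplus B^{k-1}\oplus P^{\geq k}
\]
for subspaces $A^d\subseteq B^d\subseteq P^d$ that are graded by the vertices. Therefore
\[
N_k/N_{k+1}=A^{k-2}\oplus(B^{k-1}/A^{k-1})\oplus(P^k/B^k).
\]
The outer summands have parity $k$, and the middle one has parity $k+1$. If $\varepsilon=0$, then $A^d=B^d$ for all $d$; call this space $L^d$. Arrows map $L^d$ into $L^{d+1}$ because $N_{d+2}$ is a submodule, so $L$ is a graded submodule. If $\varepsilon=1$, then $A^d=0$ and $B^d=P^d$ for all $d$.
\end{proof}

\begin{theorem}\label{thm:key}
We have $\sum_u\chi(\Gr_u(P))\,z^{2|u|}=z^{\dim P}$.
\end{theorem}

\begin{proof}
Put $\mu=\sum_dd\dim P^d$. We apply $\langle\,\cdot\,\rangle$ to Proposition~\ref{prop:identity}, using Lemmas~\ref{lem:eval} and~\ref{lem:alt}. On the left, a graded submodule $L$ contributes $z$ to the power
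\[
\sum_kk\,(\dim L^{k-2}+\dim P^k-\dim L^k)=\mu+2\dim L .
\]
On the right, the single filtration contributes $z$ to the power
\[
\sum_d(h-1-d)\dim P^d=\mu+\dim P,
\]
by Lemma~\ref{lem:P}(2). Hence $\int_{L\text{ graded}}z^{2\dim L}=z^{\dim P}$.

Let $t\in\C^\times$ act on $P^d$ by $t^d$. This conjugates each arrow to a multiple of itself, so it gives an action on $\Gr_u(P)$. The fixed points are the graded submodules, so the integral is unchanged if we take it over all submodules.
\end{proof}

\begin{example}
In type $A_2$ we have $h=3$, and $P$ is uniserial of dimension $2$. On the left of Proposition~\ref{prop:identity}, its three submodules contribute $z+z^3+z^5$. On the right we find $z^3$. These agree because $z^4=-1$.
\end{example}

\section{The substitution formula}\label{sec:subst}

\subsection{The substitution rule}

We use formal variables $e^{\alpha_i}$ for $i\in I$, and write $e^{-v}=\prod_i(e^{\alpha_i})^{-v_i}$. Define $\kappa\in\C^I$ by
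\[
\kappa_i=\frac{2\pi\sqrt{-1}\,c_i}{h_i+1}\quad(i\in I^0),\qquad\kappa_i=0\quad(i\in I^+).
\]

\begin{definition}[\cite{BGS}]\label{def:subst}
Set $c_{w,I^0}=\exp(-\kappa\cdot w)$ and
\[
s_{I^0}(e^{\alpha_i})=
\begin{cases}
\exp\bigl(\frac{2\pi\sqrt{-1}}{h_i+1}\bigr),&i\in I^0,\\[3pt]
e^{\alpha_i}\prod_{i\to j\in I^0}\exp(-\kappa_j),&i\in I^+,
\end{cases}
\]
where the product has one factor for each edge joining $i$ to a vertex $j\in I^0$.
\end{definition}

In \cite{BGS} the constant is written as $s_{I^0}(e^{-w|_{I^0}})$, where $w|_{I^0}=\sum_{i\in I^0}w_i\Lambda_i^{\fin}$ and $\Lambda_i^{\fin}=\sum_j((C^{\fin})^{-1})_{ij}\alpha_j$. This is the same number, since extending the rule linearly in the exponent sends $e^{\Lambda_i^{\fin}}$ to $\exp(\kappa_i)$.

The definition of $c_i$ gives
\begin{equation}\label{eq:Ckappa}
(C\kappa)_i=\frac{2\pi\sqrt{-1}}{h_i+1}\quad(i\in I^0),\qquad(C\kappa)_i=-\sum_{i\to j\in I^0}\kappa_j\quad(i\in I^+),
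\end{equation}
as was also observed in \cite{BGS}. Since $C$ is symmetric, the whole rule becomes
\begin{equation}\label{eq:rule}
c_{w,I^0}^{-1}\,s_{I^0}(e^{-v})=\exp\bigl(\kappa\cdot(w-Cv)\bigr)\,e^{-v|_{I^+}}.
\end{equation}

For $m\in\Z^I$ with $m_i\geq0$ for all $i\in I^0$, put $T(m)=\bigoplus_{i\in I^0}P(i)^{\oplus m_i}$.

\begin{proposition}\label{prop:one}
For every such $m$,
\[
\sum_{u\in\N^{I^0}}\chi\bigl(\Gr_u(T(m))\bigr)\exp\bigl(\kappa\cdot(m-Cu)\bigr)=1 .
\]
\end{proposition}

\begin{proof}
Let a torus scale the summands of $T(m)$ independently. The fixed submodules are the direct sums of submodules of the summands. The left-hand side is therefore a product over the summands, and we may assume that $T(m)=P(i)$. In that case only vectors $u$ supported on the component of $i$ contribute. By \eqref{eq:Ckappa} and $\dim P(i)=2c_i$, the exponential equals $z^{2|u|-\dim P(i)}$, with $z$ as in Section~\ref{sec:finite}. Now apply Theorem~\ref{thm:key}.
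\end{proof}

\subsection{The fibres}

\begin{proposition}\label{prop:fibre}
Let $M'$ be a $\zb$-stable framed module of dimension $v'$. Then $(w-Cv')_i\geq0$ for $i\in I^0$. For each $u\in\N^{I^0}$, there is a bijective morphism from $\Gr_u(T(w-Cv'))$ to the fibre of $\pi\colon\NQV_\zeta(v'+u,w)\to\NQV_{\zb}(v'+u,w)$ over $M'\oplus S^u$.
\end{proposition}

\begin{proof}
Let $J$ be an injective hull of $M'$ in the category of all $\Pi$-modules. Let $T=\widehat M/M'$ be the largest submodule of $J/M'$ supported on $I^0$. Every nonzero submodule of $J$ meets $M'$ nontrivially, so (S1) gives
\begin{equation}\label{eq:essential}
N_\infty\neq0\quad\text{for every nonzero submodule }N\subseteq J.
\end{equation}

We first identify $T$. Let $i\in I^0$. By \eqref{eq:essential}, $\Hom(S_i,\widehat M)=0$. Also $\Ext^1(S_i,\widehat M)=0$, because it is a quotient of $\Hom(S_i,J/\widehat M)$, which vanishes by the maximality of $T$. By (S1), (S2) and \eqref{eq:K}, the complex $K_i(M')$ has cohomology only in degree $1$. Counting dimensions, this cohomology has dimension $(w-Cv')_i$. The long exact sequence of $0\to K_i(M')\to K_i(\widehat M)\to K_i(T)\to0$ now gives
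\[
\dim\Hom(S_i,T)=(w-Cv')_i,\qquad\Ext^1(S_i,T)=0 .
\]
The algebra $\Pi^0$ is finite-dimensional with simple modules $S_i$. By the second equality and Baer's criterion, $T$ is injective over $\Pi^0$, so it is the injective hull of its socle. By the first, $T\cong T(w-Cv')$.

Next, let $M$ be any $\zeta$-stable framed module, and let $M^+$ be the submodule generated by its components outside $I^0$. Then $M^+$ is $\zb$-stable by (S2), and the composition factors of $M/M^+$ are among the $S_i$ with $i\in I^0$. So the fibre in question consists of the $\zeta$-stable framed modules $M$ of dimension $v'+u$ with $M^+\cong M'$.

A point of $\Gr_u(T)$ is a module $M$ of dimension $v'+u$ with $M'\subseteq M\subseteq\widehat M$. It is $\zeta$-stable by \eqref{eq:essential}, and $M^+=M'$ by (S2). The tautological family thus defines a morphism from $\Gr_u(T)$ to the fibre.

This morphism is surjective. Indeed, for $M$ in the fibre, the embedding $M^+\cong M'\subseteq J$ extends to a map $M\to J$. Its image lies in $\widehat M$, since $M/M^+$ is supported on $I^0$. Its kernel vanishes at $\infty$, and so is zero by (S1).

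It is also injective. Let $g\colon M\to\widetilde M$ be an isomorphism between two modules lying between $M'$ and $\widehat M$. Rescale $g$ so that it is the identity on the line $M'_\infty$. The difference between $g$ and the inclusion $M\subseteq J$ then has image vanishing at $\infty$. It is zero by \eqref{eq:essential}, so $M=\widetilde M$.
\end{proof}

\subsection{Proof of the substitution formula}

\begin{lemma}\label{lem:finite}
Fix $v^+\in\N^{I^+}$. The variety $\NQV_\zeta(v,w)$ is empty for all but finitely many $v$ with $v|_{I^+}=v^+$. Hence $v^+$ has an extension $v^\oplus\in\N^I$ such that $v'\leq v^\oplus$ componentwise whenever $v'|_{I^+}=v^+$ and $\NQV^s_{\zb}(v',w)\neq\emptyset$. Every such extension satisfies
\begin{equation}\label{eq:top}
\chi(\NQV_{\zb}(v^\oplus,w))=\sum_{v'|_{I^+}=v^+}\chi(\NQV^s_{\zb}(v',w)).
\end{equation}
\end{lemma}

\begin{proof}
As a function of $v|_{I^0}$, the dimension $v\cdot(2w-Cv)$ is a polynomial of degree two whose quadratic part is given by the negative definite matrix $-C^{\fin}$. It is therefore nonnegative at only finitely many lattice points. The existence of $v^\oplus$ follows by (S2), and \eqref{eq:top} follows from \eqref{eq:strata}.
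\end{proof}

\begin{theorem}\label{thm:main}
The series $s_{I^0}(Z_I(w))$ is well defined. For any choice of the vectors $v^\oplus$ as in Lemma~\ref{lem:finite},
\[
c_{w,I^0}^{-1}\,s_{I^0}(Z_I(w))=\sum_{v^+\in\N^{I^+}}\chi(\NQV_{\zb}(v^\oplus,w))\,e^{-v^+}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:rule}, the coefficient of $e^{-v^+}$ on the left is
\[
\sum_{v|_{I^+}=v^+}\chi(\NQV_\zeta(v,w))\exp\bigl(\kappa\cdot(w-Cv)\bigr),
\]
which is a finite sum by Lemma~\ref{lem:finite}. Apply Fubini's theorem to $\pi$, using \eqref{eq:strata} for the base and Proposition~\ref{prop:fibre} for the fibres. The coefficient becomes
\[
\sum_{v'}\chi(\NQV^s_{\zb}(v',w))\sum_{u\in\N^{I^0}}\chi\bigl(\Gr_u(T(w-Cv'))\bigr)\exp\bigl(\kappa\cdot(w-Cv'-Cu)\bigr),
\]
where $v'$ runs over the extensions of $v^+$ with $\NQV^s_{\zb}(v',w)\neq\emptyset$. Each inner sum is $1$ by Proposition~\ref{prop:one}. What remains is $\chi(\NQV_{\zb}(v^\oplus,w))$, by \eqref{eq:top}.
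\end{proof}

\begin{remark}
The hypothesis that $D$ is affine served only to ensure that $D^0$ is of finite type. The same proof applies to any finite graph without loops and any set $I^0$ of vertices whose full subgraph is a disjoint union of finite ADE diagrams.
\end{remark}

\end{document}
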